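\documentclass[10pt]{amsart}
\usepackage{amsthm, amsfonts, amssymb, amsmath}
\usepackage[margin=3.5cm]{geometry}
\usepackage{lmodern}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\diag}{\mathrm{diag}}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}

\begin{document}
\title{On the elementary width of $\SL_3$\\ over rings of arithmetic type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Every matrix in $\SL_3(\Z)$, or in $\SL_3(\F[X])$ for a finite field $\F$, is shown to be a product of $15$ elementary matrices. Over an arbitrary ring of $S$-integers in a global field, $18$ suffice.
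\end{abstract}

\maketitle

\section{Introduction}

An elementary matrix $e_{ij}(t)$ is obtained from the identity by placing $t$ in the off-diagonal position $(i,j)$. The Euclidean algorithm writes any matrix in $\SL_3(\Z)$ as a product of elementary matrices, but the number of factors it uses grows with the entries. This growth can be avoided.

\begin{thm}[Carter - Keller \cite{CK}, Nica \cite{N}]\label{thm: old}
Every matrix in $\SL_3(\Z)$ is a product of $37$ elementary matrices. If $\F$ is a finite field, then every matrix in $\SL_3(\F[X])$ is a product of $41$ elementary matrices.
\end{thm}

Carter and Keller proved the first statement with $48$ in place of $37$. The stated bounds are due to Nica, who asked how many factors are really needed over $\Z$, and posed the challenge of lowering $37$ \cite[\S 3.2]{N}. For dimension reasons, the answer is at least $8$.

The same question makes sense over any ring of \emph{arithmetic type}, that is, the ring of $S$-integers of a global field. Here $S$ is a finite non-empty set of places, containing the archimedean ones. For function fields, Trost \cite{Tr} obtained the bound $65$, which Kunyavski\u{\i}, Plotkin, and Vavilov \cite{KPV} lowered to $44$. For number rings with infinitely many units, nine factors suffice already in $\SL_2$ \cite{MRS}, so $16$ suffice in $\SL_3$. Imaginary quadratic rings have been the most resistant. The explicit bound of \cite{CK2} depends on the discriminant, whereas the uniform bound of Carter, Keller, and Paige comes from a compactness argument which gives it no value; see \cite{WM} and the introduction of \cite{KPV}.

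Our main results are the following.

\begin{thm}\label{thm: 15}
Let $\OO$ be $\Z$, or $\F[X]$ for a finite field $\F$. Then every matrix in $\SL_3(\OO)$ is a product of $15$ elementary matrices.
\end{thm}

\begin{thm}\label{thm: 18}
Let $\OO$ be any ring of arithmetic type. Then every matrix in $\SL_3(\OO)$ is a product of $18$ elementary matrices.
\end{thm}

One may also count unitriangular factors. Let $U$ and $L$ be the groups of upper, respectively lower, unitriangular matrices. Dennis and Vaserstein \cite{DV} showed that $\SL_n(\Z)=(UL)^3$ for large $n$; by a computation of Laffey, $n\geq 82$ is enough (see \cite[\S 2]{VSS}). In rank two we obtain a sharp result, under one non-vanishing condition.

\begin{thm}\label{thm: 6}
Every matrix in $\SL_3(\Z)$ whose $(3,3)$ entry is non-zero belongs to $(UL)^3$. Some of these matrices are not products of five unitriangular matrices.
\end{thm}

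The proofs do not rely on Theorem~\ref{thm: old}, and they depart from the Carter - Keller argument at its first step: we never reduce to a $2\times 2$ matrix. We work with a set of products of $12$ elementary matrices which is invariant under conjugation by $\GL_2(\OO)$. Such conjugations therefore cost nothing, and the task is to find a useful one. It is provided by an explicit unit in a quadratic order, in the `twist lemma', Lemma~\ref{lem: twist} below.

Several ingredients have precedents. The twist lemma is an economical substitute for the rule, valid for Mennicke symbols, that an exponent can be passed from one entry to the other \cite{BMS}. Units of quadratic orders appear in \cite{CK, N} as powers of a $2\times 2$ matrix. Moving a Levi subgroup past unipotent radicals is the device behind the rank reductions of \cite{DV, T}. Primes with prescribed power residues are used in \cite{BMS, CK2, MRS}, and division chains ending in a power of a fixed integer occur in the study of $\SL_2(\Z[1/p])$ \cite{V}.

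We do not determine the exact number of elementary matrices needed in $\SL_3(\Z)$. Nor do we settle the main qualitative problem left in the subject, bounded generation over rings such as $\Z[X]$.

\section{Short matrices}

Throughout, $\OO$ is a ring of arithmetic type, and two elements are coprime if they generate the unit ideal. For $d\neq 0$, we let $\varphi(d)$ be the order of $(\OO/d)^*$. A prime element is any generator of a maximal ideal; in $\Z$, it may be negative. As in \cite{N}, a \emph{move} is a multiplication, on either side, by a possibly trivial elementary matrix.

\subsection{Notation} We write a matrix $A\in\SL_3(\OO)$ as
\begin{align*}
A=\begin{pmatrix} * & * & b\\ \gamma_1 & p & q\\ \gamma_2 & r & s\end{pmatrix},\qquad
\gamma=\begin{pmatrix}\gamma_1\\ \gamma_2\end{pmatrix},\qquad
N=\begin{pmatrix} p & q\\ r & s\end{pmatrix}.
\end{align*}
We let $(a_1,a_2,a_3)$ be the first row of $A^{-1}$, and we put
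\begin{align*}
a=a_1=\det N,\qquad y=\gamma_1 s-\gamma_2 q.
\end{align*}
As moves are performed, these letters refer to the current matrix. Adding $t$ times row $j$ to row $i$ replaces $a_j$ by $a_j-ta_i$, and fixes the other two of $a_1,a_2,a_3$. We have
\begin{gather}
ab+a_2q+a_3s=0,\label{eq: orth}\\
a_2\equiv br \bmod s,\qquad a_3\equiv -bp \bmod q,\qquad a_3y\equiv -q \bmod a.\label{eq: cong}
\end{gather}
The first two congruences come from writing $a_2$ and $a_3$ as cofactors of $A$. The third comes from writing $q$ as a cofactor of $A^{-1}$, whose $(2,1)$ entry is $-y$.

\begin{lem}\label{lem: crt}
Let $f,g\in\OO^2$ be linearly independent vectors whose four entries generate $\OO$. Then $f+tg$ has coprime entries for infinitely many $t\in\OO$. Modulo finitely many primes, $t$ may be given any residues for which $f+tg$ does not vanish.
\end{lem}

\begin{proof}
The vector $f+tg$ can only vanish modulo a prime dividing $\det(f,g)$, and then for at most one residue of $t$. Apply the Chinese remainder theorem.
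\end{proof}

If $ab\neq 0$, the lemma applies to the vectors $(q,a_3)$ and $(s,-a_2)$. Indeed, their determinant is $ab$, by \eqref{eq: orth}. A prime dividing all four entries would divide $a$ or $b$, and so a whole row of $A^{-1}$ or a whole column of $A$.

\subsection{Twelve moves} For a row $\rho$ and a column $c$, both of length $2$, put
\begin{align*}
R(\rho)=\begin{pmatrix} 1 & \rho\\ 0 & I_2\end{pmatrix},\qquad C(c)=\begin{pmatrix} 1 & 0\\ c & I_2\end{pmatrix}.
\end{align*}
These matrices form two groups, $\RR$ and $\CC$. We call $A$ \emph{short} if $A\in(\RR\CC)^3$. A short matrix is a product of $12$ elementary matrices.

Two matrices in $\SL_3(\OO)$ with the same last two rows differ by a left factor in $\RR$. So we may speak of the pair $(\gamma,N)$ as being short. We shall use three facts; in the third, and later on, $e_1,e_2$ is the standard basis of $\OO^2$.

\begin{itemize}
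\item[(S1)] For a given $N$, shortness depends only on the class of $\gamma$ in $\OO^2/N\OO^2$.
\item[(S2)] If $(\gamma,N)$ is short, then so is $(\varepsilon g\gamma,\, gNg^{-1})$ for all $\varepsilon\in\OO^*$ and $g\in\GL_2(\OO)$.
\item[(S3)] If $q$ and $s$ are coprime, then $v\mapsto\det(v,Ne_2)$ induces an isomorphism $\OO^2/N\OO^2\to\OO/a$. It sends $\gamma$ to $y$, and $y$ is coprime to $a$.
\end{itemize}
For (S1), multiply by $\CC$ on the right. For (S2), conjugate by $\diag(\varepsilon^{-1},g)$, which normalizes $\RR$ and $\CC$. In (S3), the map $\OO^2\to\OO$ is onto, its kernel is spanned by $Ne_2$, and it sends $Ne_1$ to $a$. Moreover, $\gamma$ and the columns of $N$ span $\OO^2$.

\begin{lem}\label{lem: base}
If $N$ is a $2\times2$ matrix with $s=1$, then $(e_1,N)$ is short.
\end{lem}

\begin{proof}
The last two rows of $C(c)R(\rho)C(c')R(\rho')$ form the pair
\begin{align*}
(\gamma,\; I_2+c\rho+\gamma\rho'),\qquad\text{where } \gamma=(1+\rho c')c+c'.
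\end{align*}
Let $c$ and $c'$ be the two columns of $N-I_2$, and let $\rho=(1,-1-q)$, $\rho'=(0,1)$. Then $\rho c'=q$, and $I_2+c\rho+\gamma\rho'=N$. Modulo $N\OO^2$, we have
\begin{align*}
\gamma=(N-I_2)\big((1+q)e_1+e_2\big)\equiv -(1+q)e_1-e_2=-e_1-Ne_2\equiv -e_1.
\end{align*}
We conclude by (S1) and (S2).
\end{proof}

\subsection{The twist} Lemma~\ref{lem: base} deals with a single class $\gamma$. To reach other classes, we take $g$ in (S2) to be a polynomial in $N$. This leaves $N$ alone, but it moves $\gamma$.

\begin{lem}\label{lem: twist}
Let $A\in\SL_3(\OO)$ satisfy $a\neq 0$ and $s\equiv 1$ mod $q$. Assume that there are $x,w\in\OO$, $\varepsilon\in\OO^*$, and an integer $k\geq 1$ such that
\begin{align*}
xw=1-a^k,\qquad x+aw\equiv a+1 \bmod q,\qquad x^k\equiv\varepsilon y \bmod a.
\end{align*}
Then $A\,e_{32}(t)$ is short for some $t\in\OO$. In particular, $A$ is a product of $13$ elementary matrices.
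\end{lem}

\begin{proof}
Modulo $q$ we have $p\equiv a$, so the trace $\tau$ of $N$ is congruent to $a+1$. Multiplying by $e_{32}(t)$ on the right adds $tq$ to $\tau$, and it preserves $a$, $q$, $s$, and $y$. We may thus assume that $\tau=x+aw$, and we have to show that $A$ is short.

Write $s=1+hq$. Conjugation by $\left(\begin{smallmatrix}1&0\\-h&1\end{smallmatrix}\right)$ turns the last entry of $N$ into $1$. By Lemma~\ref{lem: base} and (S2), the pair $(\gamma_0,N)$ is short for $\gamma_0=e_1+he_2$. The isomorphism in (S3) sends $\gamma_0$ to $s-hq=1$.

Let $T=\tau-N$ be the adjugate of $N$. It has trace $\tau$ and determinant $a$. As $a-awx=a^{k+1}$, we find that
\begin{align*}
\det(x-T)=a^{k+1},\qquad (x-T)(T-aw)=a^{k+1}I_2.
\end{align*}
Consider the matrix
\begin{align*}
u=w^{k+1}(x-T)+\sum_{i=0}^{k}(aw)^i\,T^{k-i}.
\end{align*}
By the second identity,
\begin{align*}
a^{k+1}u=(x-T)(aw)^{k+1}+(x-T)\big(T^{k+1}-(aw)^{k+1}\big)=(x-T)\,T^{k+1}.
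\end{align*}
Taking determinants, we get $\det u=1$. Since $u$ commutes with $N$, the pair $(\varepsilon^{-1}u\gamma_0,N)$ is short by (S2).

On $\OO^2/N\OO^2$, both $N$ and $a$ act as $0$. Hence $T$ acts as $x$, and $u$ acts as $x^k$. So $\varepsilon^{-1}u\gamma_0$ and $\gamma$ have the same image $y$ in $\OO/a$. By (S3) and (S1), $A$ is short.
\end{proof}

\section{Proof of Theorem~\ref{thm: 15}}

In this section, $\OO$ is $\Z$ or $\F[X]$.

\subsection{A supply of primes}

\begin{lem}\label{lem: primes}
Let $M\geq 1$ be an integer, and let $z_1,\dots,z_n$ be non-zero elements of the fraction field of $\OO$. Every invertible residue class, to a non-zero modulus, contains infinitely many prime elements $\pi$ such that the order of each $z_i$ in $(\OO/\pi)^*/\OO^*$ is prime to $M$.
\end{lem}

\begin{proof}
Let $\OO=\F[X]$. By the Kornblum - Artin theorem \cite[Chapter 4]{R}, the class contains primes of every large degree. Let the degree be a prime number $d>M$. The group in question has order $(|\F|^d-1)/(|\F|-1)$. Each prime factor of this number is either equal to $d$ or congruent to $1$ mod $d$, so it does not divide $M$.

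Let $\OO=\Z$. Refine the class to an invertible class $c$ mod $D$, where $4\mid D$, and where each odd prime $\ell\mid M$ has a power $\ell^e\mid D$ such that $c\not\equiv\pm1$ mod $\ell^e$. Let $M'$ be the product of these powers. As we are free to change the sign of $\pi$, we may assume that $c\equiv 3$ mod $4$.

Let $F$ be the field generated by the real $M'$-th roots of the $z_i$. It has exactly one real embedding, and hence odd degree. The field $F\cap\Q(\zeta_D)$ is totally real. Each of its embeddings extends to a real embedding of $F$, the relative degree being odd. Thus $F\cap\Q(\zeta_D)=\Q$, and the Galois extension $F(\zeta_D)/\Q$ has an automorphism which fixes $F$ and sends $\zeta_D$ to $\zeta_D^c$.

Chebotarev's theorem now gives infinitely many positive primes $\pi\equiv c$ mod $D$ modulo which every $z_i$ is an $M'$-th power. Since $\ell^e\nmid\pi-1$, the order of $z_i$ mod $\pi$ is prime to $\ell$. Finally, $(\Z/\pi)^*/\{\pm1\}$ has odd order.
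\end{proof}

\subsection{Reduction to $ab\neq 0$} The number of elementary factors needed for $A$ is not affected by inverting, transposing, or conjugating by a permutation matrix. We claim that these operations achieve $ab\neq0$, unless $A$ is monomial.

Suppose they do not. Say that an index $i$ is isolated if row $i$ and column $i$ of $A$, or equivalently of $A^{-1}$, vanish off the diagonal. If $i$ is not isolated, then the $(i,i)$ entries of $A$ and $A^{-1}$ must both be $0$. So if some index is isolated, the complementary $2\times2$ block is diagonal or anti-diagonal. If no index is isolated, then $A$ has zero diagonal, and $A_{ij}A_{ji}=0$ for all $i\neq j$. As $\det A=A_{12}A_{23}A_{31}+A_{21}A_{32}A_{13}$, the matrix $A$ is again monomial.

A monomial matrix in $\SL_3(\OO)$ is a product of at most four matrices of the form $e_{ij}(\varepsilon)e_{ji}(-\varepsilon^{-1})e_{ij}(\varepsilon)$: two suffice for the last column, and two for the remaining block. This makes $12$ elementary factors. We assume from now on that $ab\neq 0$.

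\subsection{Two moves} The first move adds a multiple of row $3$ to row $2$. It replaces $(q,a_3)$ by $(q,a_3)+t(s,-a_2)$. By Lemma~\ref{lem: crt}, we can make $q$ and $a_3$ coprime, and both non-zero. By \eqref{eq: cong}, $b$ and $p$ are then coprime to $q$.

The second move adds $t$ times row $1$ to row $3$. It replaces $s$ by $s+tb$, and $a$ by $a-ta_3$, while $p$, $q$, and $a_3$ stay fixed. The requirement
\begin{align*}
s\equiv 1 \bmod q
\end{align*}
determines $t$ mod $q$, and it lets $a$ range over a full residue class mod $qa_3$. This class is invertible. Indeed, $a\equiv p$ mod $q$; and a prime dividing $a$ and $a_3$ would also divide $a_2$, by \eqref{eq: orth}. Put
\begin{align*}
M=|\OO^*|\cdot\varphi(q^2).
\end{align*}
By Lemma~\ref{lem: primes}, we can choose $t$ so that $a$ is a prime element, and the order of $-q/a_3$ in $(\OO/a)^*/\OO^*$ is prime to $M$. In view of \eqref{eq: cong}, there are then $\xi\in\OO$ and $\varepsilon\in\OO^*$ such that $\xi^M\equiv\varepsilon y$ mod $a$.

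\subsection{The remaining thirteen moves} Let $g=\gcd(a+1,q)$. The congruences
\begin{align*}
\pi\equiv (a+1)/g \bmod q/g,\qquad g\pi\equiv\xi \bmod a
\end{align*}
define an invertible residue class. Using Lemma~\ref{lem: primes} again, pick a prime element $\pi\nmid aq$ in this class such that the order $n$ of $a$ in $(\OO/\pi)^*/\OO^*$ is prime to $\varphi(a)$. Let $k'$ be a positive multiple of $n$ with $k'\equiv1$ mod $\varphi(a)$. We set
\begin{align*}
x=g\pi,\qquad k=Mk'.
\end{align*}
Then $a^k\equiv 1$ both mod $\pi$ and mod $q^2$. As $qx$ divides $q^2\pi$, we can write $1-a^k=xw$ with $q\mid w$. Therefore
\begin{align*}
x+aw\equiv x\equiv a+1 \bmod q,\qquad x^k\equiv\xi^M\equiv\varepsilon y \bmod a.
\end{align*}
Lemma~\ref{lem: twist} applies, and the original matrix is a product of $2+13=15$ elementary matrices. \qed

\section{Proof of Theorem~\ref{thm: 18}}\label{sec: general}

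Let $\OO$ be the ring of $S$-integers of a global field $K$, and let $m$ be the number of roots of unity in $K$. We spend three extra moves. One of them makes $q=1$, and the other two give control at the primes dividing $m$.

\subsection{Five moves} Let $\Sigma$ be a finite non-empty set of primes of $\OO$, containing those which divide $m$. We first make $s$ and $a_2$ coprime to each other and to all primes in $\Sigma$, by multiplying on the left with
\begin{align*}
e_{32}(t_3)\,e_{31}(t_2)\,e_{12}(t_1).
\end{align*}
Over any commutative ring, the matrices of this form make up a group. Modulo a prime in $\Sigma$, some member of the group achieves $sa_2\neq 0$. Namely, add multiples of the first two rows to the third so that $s\neq0$. Then $(a,a_2)\neq(0,0)$ by \eqref{eq: orth}, and adding a multiple of row $2$ to row $1$ gives $a_2\neq0$. We prescribe the residues of $t_1,t_2,t_3$ at $\Sigma$ accordingly.

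If $(b,q)=(0,0)$, then $s$ is a unit, and it remains one after the three moves. If $(a,a_3)=(0,0)$, the same is true of $a_2$. In all other cases, we can choose $t_1$ and $t_2$ so that $ab\neq 0$ after the first two moves, since these replace $b$ by $b+t_1q$ and $a$ by $a-t_2a_3$. The third move replaces $(s,-a_2)$ by $(s,-a_2)+t_3(q,a_3)$, so Lemma~\ref{lem: crt} provides a suitable $t_3$.

Now $sa_2\neq0$, and $b$ and $r$ are coprime to $s$ by \eqref{eq: cong}. In two more moves, we add multiples of rows $1$ and $3$ to row $2$ so as to get $q=1$. The multiplier of row $1$ is only determined mod $s$, so $a$ ranges over a full residue class mod $sa_2$. This class is invertible: $a\equiv -r$ mod $s$, and a prime dividing $a$ and $a_2$ would also divide $a_3$, by \eqref{eq: orth}.

\subsection{A convenient minor} We need the general form of Dirichlet's theorem; see \cite[(A.10), (A.11)]{BMS}.

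\begin{thm}[Dirichlet]
Fix an invertible residue class modulo a non-zero ideal of $\OO$. For each $v\in S$, fix a coset of an open subgroup of $K_v^*$, at least one of these subgroups having finite index. Then some prime element of $\OO$ lies in the residue class and in all the cosets.
\end{thm}

We take $a$ to be a prime element, subject to the following condition. If $K$ is a function field, we require that $v(a)\equiv1$ mod $m$ at one place $v\in S$. If $K$ is a number field, we require that $v(a-1)=1$ at every finite place $v$ dividing $m$. This is possible since $sa_2$ is coprime to $m$, and since nothing is required at the archimedean places. In both cases:
\begin{itemize}
\item[($\dagger$)] for each prime number $\ell\mid m$, the extension $K(\sqrt[\ell]{a})/K$ ramifies at some place other than $(a)$.
\end{itemize}
In the number field case, the reason is that $(1+X)^\ell-a$ is an Eisenstein polynomial at the places above $\ell$.

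\subsection{The auxiliary prime} Put $H=\varphi(a)=|\OO/a|-1$.

\begin{lem}\label{lem: ray}
There is a prime element $x\equiv y$ mod $a$, such that the order of $a$ in $(\OO/x)^*$ is prime to $H$.
\end{lem}

\begin{proof}
Let $E$ be the ray class field of $\OO$ modulo $a$. This is a finite abelian extension of $K$, unramified away from $(a)$. A prime of $\OO$ has the same Artin symbol as the ideal $(y)$ precisely when it has a generator congruent to $y$ mod $a$.

Choose $\alpha_0=a$ and $\alpha_{n+1}^H=\alpha_n$ in a separable closure of $K$, and let $F=\bigcup_n K(\alpha_n)$. Each $K(\alpha_n)$ has degree $H^n$ over $K$, and it is totally ramified at $(a)$. On the other hand, $H$ is prime to the residue characteristic of $(a)$, so roots of unity of order dividing a power of $H$ generate extensions unramified at $(a)$. These extensions therefore meet $F$ in $K$.

We claim that $F\cap E=K$, as well. Otherwise, some $K(\alpha_n)\cap E$ contains an extension $K'/K$ of prime degree $\ell\mid H$. The norm of $\alpha_n$ down to $K'$ is $\zeta\alpha_n^{H^n/\ell}$, where $\zeta^{H^n}=1$. Here $\zeta\in F$, so $\zeta\in K$, and thus $K'=K(\sqrt[\ell]{a})$. Being Galois, $K'$ contains the $\ell$-th roots of unity. These too must lie in $K$, so $\ell\mid m$. Now $K'\subseteq E$ contradicts ($\dagger$).

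Let $G$ be the absolute Galois group of $F$. By the claim, the elements of $G$ which induce the Artin symbol of $(y)$ on $E$ form a set of positive Haar measure. For each prime $\ell\mid H$, the elements of $G$ which fix all roots of unity of $\ell$-power order form a closed subgroup of infinite index, and so a null set. Hence there are $\sigma\in G$ and $n\geq1$ such that $\sigma$ induces the Artin symbol of $(y)$, and $\sigma$ moves an $\ell^n$-th root of unity for every prime $\ell\mid H$.

Apply Chebotarev's theorem to the restriction of $\sigma$ to $E(\alpha_n,\zeta_{H^n})$. We get a prime $(x)$ with $x\equiv y$ mod $a$, such that $a$ is an $H^n$-th power mod $x$, and such that $\ell^n\nmid\varphi(x)$ for every prime $\ell\mid H$. The order of $a$ mod $x$ is then prime to $H$.
\end{proof}

Let $k$ be a positive multiple of this order, with $k\equiv 1$ mod $H$. Then $x$ divides $1-a^k$, and $x^k\equiv y$ mod $a$. Since $q=1$, the other hypotheses of Lemma~\ref{lem: twist} are automatic. The original matrix is thus a product of $5+13=18$ elementary matrices. \qed

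\section{Proof of Theorem~\ref{thm: 6}}

In this section, $\OO=\Z$. Write $E_{ij}$ for the group of all $e_{ij}(t)$. We have $U=\RR E_{23}$ and $L=\CC E_{32}$. Both $E_{23}$ and $E_{32}$ normalize $\RR$ and $\CC$, so
\begin{align}\label{eq: shuffle}
(UL)^3=(\RR\CC)^3(E_{23}E_{32})^3.
\end{align}
We can therefore afford a few moves from $E_{23}$ and $E_{32}$. Such moves do not change $a$, and we need a variant of the twist lemma adapted to them.

\begin{lem}\label{lem: power}
Let $A\in\SL_3(\Z)$ satisfy $a\neq0$. Assume that $s$ is coprime to $a$, and that $q=\pm a^j$ and $y\equiv s^j$ mod $a$ for some $j\geq 1$. Then $A$ is short.
\end{lem}

\begin{proof}
As $a=ps-qr$, we have $a\mid p$. The adjugate $T$ of $N$ satisfies $Te_2=pe_2-qe_1$. It follows that
\begin{align*}
v:=N^{-j}e_2=a^{-j}\,T^je_2=(p/a)^je_2\mp\sum_{i=0}^{j-1}p^i\,T^{j-1-i}e_1
\end{align*}
has integer entries. Moreover, $\det(Nv,v)=a^{-j}\det(Ne_2,e_2)=\pm1$. So $Nv-v$ and $v$ form a basis of $\Z^2$, and in this basis the last entry of $N$ is $1$. By Lemma~\ref{lem: base}, (S1), and (S2), the pairs $(v,N)$ and $(-v,N)$ are short.

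Modulo $a$, the matrix $T$ is lower triangular with first entry $s$. So the first entry of $v$ is congruent to $\mp s^{j-1}$, and $\det(v,Ne_2)\equiv\mp s^j\equiv\mp y$. We conclude by (S3) and (S1).
\end{proof}

\subsection{A division chain} We show that $A\in(UL)^3$ whenever $|a|\geq2$. The entries of $N$ generate $\Z$, since $\gamma$ and the columns of $N$ span $\Z^2$. By Lemma~\ref{lem: crt}, a right move from $E_{23}$ makes $q$ and $s$ coprime, with $s\neq0$. Left moves from $E_{23}$ and $E_{32}$ preserve $a$ and $y$. We shall use three of them, to carry out the chain
\begin{align*}
(q,s)\;\to\;(\ell^n,s)\;\to\;(\ell^n,\pi^k)\;\to\;(\pm a^j,\pi^k).
\end{align*}

Put $H=\varphi(a)$. Let $\ell\equiv q$ mod $s$ be an odd prime number not dividing $asH$. By Lemma~\ref{lem: primes}, there is a prime element $\pi\nmid 2a\ell H\varphi(s)$ with
\begin{align*}
\pi\equiv y \bmod a,\qquad \pi\equiv s \bmod \ell,\qquad \pi^{\ell-1}\not\equiv 1 \bmod \ell^2,
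\end{align*}
and such that the orders $n_a$ and $n_\ell$ of $a$ and $\ell$ in $(\Z/\pi)^*/\{\pm1\}$ are prime to $H\varphi(s)$. The integer $a^{2n_aH}-1$ is non-zero, because $|a|\geq 2$. Let $e\geq1$ be its $\pi$-adic valuation. We now choose the positive exponents $n$, $k$, $j$, in this order.

Let $n$ be a multiple of $n_\ell|\pi|^e$ with $n\equiv1$ mod $\varphi(s)$. Then $\ell^n\equiv q$ mod $s$, which gives the first step. Note also that $\ell^n\equiv\pm1$ mod $\pi^e$.

Modulo $\ell^n$, the powers of $\pi^{(\ell-1)H}$ cover all the classes congruent to $1$ mod $\ell$, and in particular the class of $s/\pi$. So $\pi^k\equiv s$ mod $\ell^n$ for some $k\equiv1$ mod $H$. This gives the second step.

Let $j_0$ be a positive multiple of $n_a|\pi|^e$ with $j_0\equiv1$ mod $H$. Then $\pm\ell^n/a^{j_0}\equiv1$ mod $\pi^e$, for a suitable sign. Modulo $\pi^{k+e}$, the powers of $a^{2n_aH}$ cover all the classes congruent to $1$ mod $\pi^e$. So $\ell^n\equiv\pm a^j$ mod $\pi^k$ for some $j\equiv1$ mod $H$. This gives the third step.

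Since $(\pi^k)^j\equiv\pi\equiv y$ mod $a$, the resulting matrix is short by Lemma~\ref{lem: power}. The original matrix therefore lies in
\begin{align*}
E_{23}E_{32}E_{23}\,(\RR\CC)^3\,E_{23}=(\RR\CC)^3E_{23}E_{32}E_{23},
\end{align*}
which is contained in $(UL)^3$ by \eqref{eq: shuffle}.

\subsection{The other cases} Let $J$ be the anti-diagonal permutation matrix. The automorphism $A\mapsto J(A^{-1})^{\mathsf T}J$ preserves $U$ and $L$, and it interchanges $a$ and $s$. This takes care of the case $|s|\geq2$.

There remains the case $|s|=1$, $|a|\leq1$. Multiplying by $U$ on the left and by $L$ on the right, we first clear the last row and column. The $(2,2)$ entry is then $0$ or $\pm1$, and we go on to reach a signed permutation matrix preserving the third axis. This matrix is either diagonal, or the product of
\begin{align*}
\big(e_{12}(1)e_{21}(-1)e_{12}(1)\big)^{\pm1}\in ULU
\end{align*}
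with a diagonal matrix. The non-trivial diagonal matrices in $\SL_3(\Z)$ are $(e_{ij}(1)e_{ji}(-2))^2$ for $i<j$, and they lie in $ULUL$. Hence $A\in(UL)^3$.

\subsection{Five factors are not enough} Let $B\in\SL_2(\Z)$, and suppose that $\diag(1,B)\in ULULU$. Rearranging as in \eqref{eq: shuffle}, we find a product $W$ of five elementary $2\times2$ matrices such that $\diag(1,BW^{-1})\in\RR\CC\RR\CC\RR$. So $BW^{-1}$ is the lower right block of some $C(c)R(\rho)C(c')$, which is $I_2+c\rho$. As the determinant is $1$, we have $\rho c=0$, and $BW^{-1}$ is unipotent. Thus $B$ is a product of six unipotent elements of $\SL_2(\Z)$. By transposing, the same holds if $\diag(1,B)\in LULUL$.

The group $\SL_2(\Z)$ is non-elementary hyperbolic, so its space of homogeneous quasimorphisms is infinite-dimensional \cite{EF}. Pick a non-zero one which vanishes on $e_{12}(1)$. It is unbounded, and it vanishes on all unipotent elements, since these are conjugate to powers of $e_{12}(1)$. Hence some $B$ is not a product of six unipotent elements. Its $(2,2)$ entry is non-zero, for otherwise $B$ would be a product of four elementary matrices. The matrix $\diag(1,B)$ is the required example. \qed

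\section{Further remarks}

\subsection{} Over a Dedekind domain, the standard reduction from $\SL_n$ to $\SL_{n-1}$ takes $3n-2$ moves (cf.\ \cite[\S 2.1]{N}). For all $n\geq3$, we thus obtain the bound $\tfrac12(3n^2-n)+3$ over $\Z$ and $\F[X]$, and the bound $\tfrac12(3n^2-n)+6$ over any ring of arithmetic type.

\subsection{} In Section~\ref{sec: general}, the order of the factors depends neither on the matrix nor on the ring:
\begin{align*}
\SL_3(\OO)=E_{12}\,E_{31}E_{32}E_{21}\,E_{23}\,(\RR\CC)^3\,E_{32}=(UL)^4.
\end{align*}
By \cite[Lemma 7]{DV}, a unitriangular factorization passes to higher rank with the same length. So $\SL_n(\OO)=(UL)^4$ for every $n\geq3$ and every ring $\OO$ of arithmetic type.

\subsection{} The first move in the proof of Theorem~\ref{thm: 15} only serves to make $q$ and $a_3$ coprime and non-zero. When they already are, $14$ factors suffice. We do not know whether $14$ always suffice, or whether the non-vanishing condition in Theorem~\ref{thm: 6} can be dropped.

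\subsection{} Lemma~\ref{lem: twist} is valid over every integral domain. Arithmetic enters only when we solve $a^k\equiv1$ mod $x$, and there we depend on the finiteness of residue rings. Some restriction on the ring is necessary, since bounded elementary generation fails over $\C[X]$ \cite{K}. The method says nothing about $\Z[X]$, $\Q[X]$, or $\F[X,Y]$.

\end{document}
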